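\documentclass[aps,prx,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Boundary reweight-annealing: partition function and entropy from a temperature-independent number of quantum Monte Carlo samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Annealing from infinite temperature gives the partition function of a sign-free Hamiltonian, but the number of samples grows with the inverse temperature $\beta$. We show that this growth is needed only to fix the zero of energy. For any sign-free Hamiltonian on $N$ spins, annealing the boundary condition in imaginary time gives an unbiased estimate of $\ln\tr e^{-\beta(H-E_0)}$ with standard error $\epsilon$ from $O(N/\epsilon^2)$ equilibrium samples. The bound holds at every temperature, assumes no gap and no knowledge of the ground-state energy $E_0$, and all samples can be drawn in parallel. The method also gives free-energy differences, R\'enyi entropies of non-integer order, and the thermal entropy, with sample counts independent of $\beta$ and of the couplings. We prove that $N/\epsilon^2$ is optimal for estimators that use only the sampled configurations, whereas every estimator based on the expansion order of the usual thermal ensembles needs $\Omega(\beta JN/\epsilon^2)$ samples in the worst case, with $J$ the coupling strength.
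\end{abstract}

\maketitle

\section{Introduction}
Quantum Monte Carlo (QMC) simulates sign-free lattice models far beyond the sizes reached by exact diagonalization. It samples the terms of the partition function (PF) $Z(\beta)$ without returning their sum, so the free energy and the entropy must be assembled from many simulations. The reweight-annealing (Re-An) method of Ding \emph{et al.}~\cite{Ding} does this within the stochastic series expansion (SSE)~\cite{Sandvik}. It multiplies PF ratios along a path from a solvable point to the target, and for $N$ spins the number of ratios grows as $\beta N$. Related methods and later applications are described in Refs.~\cite{Dai,Review}.

Rigorous sample counts come from the general theory of annealing~\cite{SVV,Kolmogorov,Harris}. The best published bound is due to Guo \emph{et al.}~\cite{Guo}. If the logarithm of a PF ratio is at most $q$, and the integer conjugate to the annealing parameter has mean at most $h$, then $O(q\epsilon^{-2}\ln h)$ samples drawn in one parallel round give relative error $\epsilon$. Without further structure this is optimal for $\ln h\le q$. In SSE both $q$ and $h$ are of order $\beta\Lambda$, where $\Lambda=\|H\|$ is proportional to $JN$ for short-range couplings of strength $J$. The resulting count is $O(\beta\Lambda\ln(\beta\Lambda)/\epsilon^2)$. Cluster expansions give complete running-time bounds, but they require high temperature~\cite{Mann,Alhambra}.

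The factor $\beta\Lambda$ is largest where precise entropies are most wanted. Universal terms are extracted at low temperature, or from entanglement Hamiltonians whose couplings grow with the system size~\cite{Giudici,Mendes}. Yet the entropy never exceeds $N\ln2$. The large part of $\ln Z$ is the term $-\beta E_0$, which cancels from the entropy and leaves only its statistical noise.

In this paper we choose annealing paths on which this term never appears. We cut and reconnect world lines in imaginary time, and prove that each reconnection costs $O(N/\epsilon^2)$ samples for every sign-free Hamiltonian at every temperature. A geometric series of reconnections then gives the PF with energies measured from $E_0$, or from the free energy at any lower temperature. This removes a factor $\beta J\ln(\beta\Lambda)$ from the bound above. For the absolute value of $\ln Z$ we remove only the logarithm, and show that the rest of the cost is unavoidable when $E_0$ is unknown. Table~\ref{tab} lists the results.

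Several ingredients are known. The closest earlier work is that of Endr\H{o}di \emph{et al.}~\cite{Endrodi}, who obtained the pressure of lattice gauge theory from a series in halved temperatures, and $Z(\beta)^2/Z(2\beta)$ by interpolating boundary conditions. Reconnecting replicas is standard for integer R\'enyi entropies~\cite{Humeniuk,DEmidio}, including thermal ones~\cite{Luitz}. Tunable open boundaries were used by Hasenbusch~\cite{Hasenbusch}, and Giusti and Meyer avoided the vacuum subtraction with shifted boundaries~\cite{Giusti}. What we add is a variance bound that is uniform in the Hamiltonian and the temperature, a series that works for any ratio of temperatures, a controlled passage to the thermal entropy, and matching lower bounds.

Section~\ref{sec:method} presents the method and its cost, Sec.~\ref{sec:examples} applies the bounds to three models, and Sec.~\ref{sec:summary} discusses their scope. The longer proofs are in the appendices. All results are analytical, and we report no simulations.

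\begin{table}[b]
\caption{Equilibrium samples needed for error $\epsilon$, multiplied by $\epsilon^2$ and up to constants. The middle column follows from Ref.~\cite{Guo} and the SSE energy estimator, for $\beta\Lambda\ge2$. Here $C$ is the heat capacity, $\alpha\neq1$ is fixed, and $r\ge1/N$ is the relative radius of a disc around $\beta$ free of zeros of $Z$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lll}
Quantity & Earlier bound & This work\\ \hline
$\ln Z$, $E_0$ unknown & $\beta\Lambda\ln(\beta\Lambda)$ & $\beta\Lambda$\\
$\ln Z$, $E_0$ known & $\beta\Lambda\ln(\beta\Lambda)$ & $N$\\
R\'enyi entropy $S_\alpha$ & $\beta\Lambda\ln(\beta\Lambda)$ & $N$\\
Thermal entropy $S$ & $\beta\Lambda\ln(\beta\Lambda)+C$ & $Nr^{-2}\ln^2\frac{2N}{r\epsilon}$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Method}\label{sec:method}
\subsection{Basic idea}
Let the basis states be labeled by a set $\mathcal S\subseteq\{0,1\}^N$. This covers spin-1/2 models, constrained models, and higher spins written in binary. We assume that, after a constant shift, $K=-H$ is a symmetric matrix with non-negative entries, and that a bound $\Lambda\ge\|K\|$ is known. Locality is not needed. We write
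\begin{equation}
T_a=e^{aK},\qquad Z(a)=\tr T_a,\qquad F(a)=-\frac{\ln Z(a)}{a},
\end{equation}
with $F(\infty)=E_0$.

A \emph{sample} is one independent equilibrium SSE configuration, and its \emph{length} is its extent in imaginary time. In all ensembles below, a sample of length $\tau$ contains at most $\Lambda\tau$ operators on average. We therefore report both the number of samples and their total length. An algorithm is \emph{non-adaptive} if all simulation parameters are chosen before any sample is seen, so that the simulations can run in parallel. Throughout, $0<\epsilon\le1$, and the constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

Fix a reference point $\beta_*\in(0,\infty]$ and measure energies from $F(\beta_*)$:
\begin{equation}\label{eq:Psi}
\Psi(a)=\ln\tr e^{-a[H-F(\beta_*)]}=a\,[F(\beta_*)-F(a)].
\end{equation}
For $\beta_*=\infty$ this is $\ln\tr e^{-a(H-E_0)}$. Since $F(a)$ increases with $a$ and never exceeds $E_0$,
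\begin{equation}\label{eq:range}
\Psi(a)\le N\ln2\ \ (a\ge0),\qquad \Psi(a)\ge0\ \ (a\le\beta_*).
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
For every $0<\beta\le\beta_*\le\infty$ there is a non-adaptive unbiased estimator of $\Psi(\beta)$ with variance at most $\epsilon^2$ that uses $O(N/\epsilon^2)$ samples on average. No sample is longer than $\beta_*$, and the mean total length is
\begin{equation}\label{eq:length}
O\!\left(\frac{\beta N}{\epsilon^2}+\frac{\beta N}{\epsilon}\ln^2\frac{2N}{\epsilon}\right).
\end{equation}
\end{theorem}

The building block is the logarithm of the ratio between two rings in imaginary time and the single ring obtained by joining them,
\begin{equation}\label{eq:G}
G(a,b)=\ln\frac{Z(a)Z(b)}{Z(a+b)}=\Psi(a)+\Psi(b)-\Psi(a+b).
\end{equation}
It does not depend on the zero of energy. It obeys $0\le G\le N\ln2$, because $Z(a+b)\le Z(a)Z(b)$ and $\ln Z$ is convex. We first estimate $G$, and then rebuild $\Psi$ from it.

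\subsection{Thermal and boundary reweight-annealing}
Each path we use has a generalized PF of the form $Q(x)=\sum_{k\ge0}c_kx^k$ with $c_k\ge0$, where $k$ is a count read off from the configuration. Re-An multiplies the ratios $Q(x')/Q(x)=\langle(x'/x)^k\rangle_x$. We use the limit of small steps, which is thermodynamic integration, and choose the parameters at random so that the estimate of the logarithm is unbiased~\cite{Gelman,Rischard}.

For $i=1,\dots,M$, draw $t_i$ independently and uniformly from $((i-1)/M,\,i/M)$. Take one sample at $x=t_i^2$, record its count $k_i$, and set
\begin{equation}\label{eq:est}
\hat I=\frac2M\sum_{i=1}^M\frac{k_i}{t_i}.
\end{equation}

\begin{lemma}\label{lem:est}
Suppose that $Q(0)>0$, that $\ln[Q(x)/Q(0)]\le Bx$ for all $x\ge0$, and that $\langle k\rangle_{x=1}\le B$. Then $\E\hat I=\ln[Q(1)/Q(0)]$, and
\begin{equation}\label{eq:var}
\frac{2\langle k\rangle_{x=1}}{M}\le\Var\hat I\le\frac{4B}{M}+\frac{5B^2}{M^2}.
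\end{equation}
\end{lemma}

The proof is in Appx.~\ref{app:est}. It assumes no bound on the fluctuations of $k$ at a given $x$, so the path may cross a first-order transition.

For the thermal path, $Q(x)=Z(x\beta)$ and $k$ is the SSE expansion order $n$. The hypotheses hold with $B=\beta\Lambda$, since $Z(x\beta)\le Z(0)e^{x\beta\Lambda}$ and $\langle n\rangle=\beta\langle K\rangle$. With $Z(0)=|\mathcal S|$ known, Eq.~(\ref{eq:var}) gives the following bound.

\begin{theorem}\label{thm:thermal}
With $M=\lceil5\beta\Lambda/\epsilon^2\rceil$ samples, $\ln Z(0)+\hat I$ is an unbiased estimator of $\ln Z(\beta)$ with variance at most $\epsilon^2$.
\end{theorem}

For the boundary path, extend $T_a$ by zero to the full space of $N$ spins, and define the \emph{cut}
\begin{equation}
D(x)=\prod_{i=1}^N(1+x\sigma_i^x).
\end{equation}
Its matrix element between two basis states is $x$ raised to the number of sites on which they differ. Rings with one and two cuts have the PFs
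\begin{equation}\label{eq:cuts}
\begin{split}
Q_a(x)&=\tr[T_aD(x)],\\
Q_{a,b}(x)&=\tr[T_aD(x)T_bD(x)].
\end{split}
\end{equation}
Expanding each $T_a$ as in SSE gives non-negative weights, and $k$ is now the total number of mismatched spins at the cuts.

These ensembles need little new code. Write each factor of $D$ as $(1-x)+x(1+\sigma_i^x)$, and call the two terms closed and open. Given the spins, a mismatched site is open, and a matched site is open with probability $x$. At an open site the world line is simply broken. The mean expansion order is at most $\Lambda$ times the length, because $KT_a\le\Lambda T_a$ while $D$ and $DT_bD$ are positive semidefinite for $0\le x\le1$.

At $x=0$ the cuts are absent. At $x=1$ every entry of $D$ equals one, so the segments decouple. If $Y(a)$ denotes the sum of all entries of $T_a$, then $Q_a(1)=Y(a)$ and $Q_{a,b}(1)=Y(a)Y(b)$. Hence
\begin{equation}\label{eq:Gcut}
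G(a,b)=\ln\frac{Q_{a,b}(1)}{Q_{a,b}(0)}-\ln\frac{Q_a(1)}{Q_a(0)}-\ln\frac{Q_b(1)}{Q_b(0)}.
\end{equation}
The next lemma is the step at which the temperature and the couplings drop out.

\begin{lemma}\label{lem:cut}
For all $a,b\ge0$, the functions $Q_a$ and $Q_{a,b}$ satisfy the hypotheses of Lemma~\ref{lem:est} with $B=N$ and $B=2N$, respectively.
\end{lemma}
\begin{proof}
Expand $D(x)=\sum_Ax^{|A|}X_A$, where $A$ runs over sets of sites and $X_A=\prod_{i\in A}\sigma_i^x$ is unitary. For $a,b>0$, H\"older's inequality for Schatten norms~\cite{Bhatia} gives
\begin{equation}
|\tr(T_aX_AT_bX_{A'})|\le\|T_a\|_{\frac{a+b}{a}}\|T_b\|_{\frac{a+b}{b}}=Z(a+b).
\end{equation}
If $a$ or $b$ vanishes, the same bound follows with the exponents $\infty$ and $1$. Summing over $A$ and $A'$ gives $Q_{a,b}(x)\le(1+x)^{2N}Q_{a,b}(0)$ for all $x\ge0$. In the same way, $|\tr(T_aX_A)|\le Z(a)$ gives $Q_a(x)\le(1+x)^NQ_a(0)$. Finally, $\ln(1+x)\le x$, and each cut has at most $N$ mismatches.
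\end{proof}

Applying Eq.~(\ref{eq:est}) independently to the three terms of Eq.~(\ref{eq:Gcut}) gives an unbiased estimator $\hat G$. It uses $3M$ samples of length at most $a+b$, and
\begin{equation}\label{eq:varG}
\Var\hat G\le\frac{16N}{M}+\frac{30N^2}{M^2}.
\end{equation}

\subsection{Annealing process}
Equation~(\ref{eq:G}) says that $\Psi$ is additive up to the measurable defect $G$. Such a function can be recovered by repeated doubling, as in the stability theory of the Cauchy equation~\cite{Hyers,Skof}. We use two special cases,
\begin{align}
\Psi(b)&=\tfrac12G(b,b)+\tfrac12\Psi(2b),\label{eq:double}\\
\Psi(a)&=G(a,\beta_*-a)-\Psi(\beta_*-a),\label{eq:fold}
\end{align}
where the second applies to finite $\beta_*$ and uses $\Psi(\beta_*)=0$. We double the length whenever the result stays within $\beta_*$, and otherwise first fold it back with Eq.~(\ref{eq:fold}).

Start from $a_0=\beta$ and $s_0=1$. Let $\chi_j=1$ if $a_j>\beta_*/2$ and $\chi_j=0$ otherwise, and define
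\begin{equation}
\begin{split}
&b_j=\min(a_j,\beta_*-a_j),\qquad a_{j+1}=2b_j,\\
&s_{j+1}=(-1)^{\chi_j}s_j,\\
&\Gamma_j=s_j\chi_jG(a_j,b_j)+\tfrac12s_{j+1}G(b_j,b_j).
\end{split}
\end{equation}
Equations~(\ref{eq:double}) and (\ref{eq:fold}) give $s_j\Psi(a_j)=\Gamma_j+\frac12s_{j+1}\Psi(a_{j+1})$. All $a_j$ lie in $[0,\beta_*]$, so by Eq.~(\ref{eq:range}) the remainder after $j$ steps is at most $2^{-j}N\ln2$. Thus
\begin{equation}\label{eq:series}
\Psi(\beta)=\sum_{j=0}^\infty2^{-j}\Gamma_j .
\end{equation}
For $\beta_*=\infty$ there is no folding, and this is the halved-temperature series of Ref.~\cite{Endrodi}. It converges without a spectral gap.

It remains to distribute the samples among the levels $j$. As in multilevel Monte Carlo~\cite{Giles}, higher levels receive fewer samples, and the tail is sampled at random to avoid a truncation bias~\cite{Rhee}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
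With $M$ samples on each path, Eq.~(\ref{eq:varG}) gives an unbiased estimator $\hat\Gamma_j$ that uses at most $6M$ samples and has
\begin{equation}
\Var\hat\Gamma_j\le\frac{20N}{M}+\frac{75N^2}{2M^2}.
\end{equation}
For $M=1$ this implies $\E\hat\Gamma_j^2\le59N^2$, since $|\Gamma_j|\le\frac32N\ln2$.

Let $j_*=\lceil\log_2(24N/\epsilon)\rceil$. For $j\le j_*$, use
\begin{equation}\label{eq:alloc}
M_j=\left\lceil\frac{140N}{\epsilon^2}\,2^{-3j/2}+\frac{16N}{\epsilon}\,(j+1)2^{-j}\right\rceil .
\end{equation}
For $j>j_*$, run the level with probability $p_j=2^{-3(j-j_*)/2}$, use $M=1$, and divide the result by $p_j$. A level that is not run contributes zero. All levels are independent, and all these choices are made in advance. The sum in Eq.~(\ref{eq:series}) is then estimated without bias, with variance at most
\begin{equation}
\frac{\epsilon^2}{7}\sum_{j\ge0}2^{-j/2}+\frac{75\epsilon^2}{512}\sum_{j\ge0}\frac1{(j+1)^2}
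+\frac{59N^2}{4^{j_*}}\sum_{i\ge1}2^{-i/2}.
\end{equation}
The three terms are below $\epsilon^2/2$, $\epsilon^2/4$ and $\epsilon^2/4$.

The mean number of samples is at most $6\sum_{j\le j_*}M_j+6\sum_{j>j_*}p_j=O(N/\epsilon^2)$. Since $b_j\le a_j\le2^j\beta$, a sample at level $j$ has length at most $\min(\beta_*,2^{j+1}\beta)$. The mean total length is therefore
\begin{equation*}
O\!\left(\beta\left[N/\epsilon^2+(j_*+1)^2N/\epsilon+2^{j_*}\right]\right),
\end{equation*}
which is Eq.~(\ref{eq:length}).
\end{proof}

\subsection{R\'enyi and thermal entropies}
The R\'enyi entropy of the Gibbs state is
\begin{equation}
S_\alpha=\frac{\ln Z(\alpha\beta)-\alpha\ln Z(\beta)}{1-\alpha}.
\end{equation}
For $\alpha>1$ it equals $\alpha\Psi(\beta)/(\alpha-1)$ with $\beta_*=\alpha\beta$. For $0<\alpha<1$ it equals $\Psi(\alpha\beta)/(1-\alpha)$ with $\beta_*=\beta$. Theorem~\ref{thm:main} thus gives an unbiased estimator for every real order $\alpha>0$, $\alpha\ne1$, from $O(N\max(1,\alpha)^2/[(1-\alpha)\epsilon]^2)$ samples. No continuation in the number of replicas is involved.

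The thermal entropy is $S=\Psi(\beta)-\beta\Psi'(\beta)$ for any fixed $\beta_*$. Measuring the derivative with the SSE energy estimator would bring back a variance of order $\beta\Lambda$. We instead differentiate $\Psi$ numerically, at a cost set by the nearest complex (Fisher) zero of $Z$.

\begin{theorem}\label{thm:entropy}
Suppose that $Z(\beta')\ne0$ for all complex $\beta'$ with $|\beta'-\beta|<r\beta$, for a given $0<r\le1$. Then $S(\beta)$ has a non-adaptive estimator with mean square error at most $\epsilon^2$ that uses on average
\begin{equation}
O\!\left(\frac{N}{r^2\epsilon^2}\ln^2\frac{2N}{r\epsilon}\right)
\end{equation}
samples, none longer than $3\beta/2$. The hypothesis always holds with $r=1/N$. It also holds with $r=0.4/\sqrt{1+C_*}$, where $C_*$ is any upper bound on the heat capacity for inverse temperatures in $[\beta/2,3\beta/2]$.
\end{theorem}

The estimator and the proof are in Appx.~\ref{app:entropy}. Up to the logarithm, the count is $N/\epsilon^2$ when the zeros stay away from $\beta$, for instance when $C_*$ is bounded. It is $N^2/\epsilon^2$ or less when $C_*=O(N)$, and never more than $N^3/\epsilon^2$, however low the temperature. Theorem~\ref{thm:thermal} combined with the energy estimator needs $O((1+\beta\Lambda+C)/\epsilon^2)$ samples, and one can use whichever is smaller.

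\subsection{Lower bounds}
As in Refs.~\cite{Kolmogorov,Guo}, we consider algorithms that learn about $K$ only through samples. They know $N$ and $\Lambda$, and may choose each simulation in the light of earlier samples. A complete configuration consists of the basis states and the operator labels, without the numerical values of the matrix elements. We require error at most $\epsilon$ with probability $3/4$ for every $K$, and count the mean cost for the worst $K$.

\begin{theorem}\label{thm:lower}
Let $\Lambda=2JN$, $\beta J\ge2$ and $\epsilon\le1/50$. Let the target be $S(\beta)$, or $\Psi(\beta)$ with $2\beta\le\beta_*\le\infty$.

(a) An algorithm that sees only the expansion orders of uncut rings, at any temperatures, needs $\Omega(\beta JN/\epsilon^2)$ samples and total length $\Omega(\beta^2JN/\epsilon^2)$. This remains true if $E_0$ is known, and also for the target $\ln Z(\beta)$.

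(b) An algorithm that sees complete configurations of rings with at most two cuts needs $\Omega(N/\epsilon^2)$ samples and total length $\Omega(\beta N/\epsilon^2)$.

(c) For the target $\ln Z(\beta)$ with $E_0$ unknown, an algorithm as in (b) needs total length $\Omega(\beta^2JN/\epsilon^2)$.
\end{theorem}

The proof is in Appx.~\ref{app:lower}. Part (a) covers thermal Re-An with any schedule, specific heat integration based on the expansion order, and the algorithms of Refs.~\cite{SVV,Kolmogorov,Harris,Guo} applied to SSE. Its hard instances are independent spins, for which $r=1$. On the same instances, Theorem~\ref{thm:main} saves a factor of order $\beta J$ in samples, and Theorem~\ref{thm:entropy} does so up to the logarithm.

Part (b) shows that the sample count in Theorem~\ref{thm:main} is optimal, as is the first term of Eq.~(\ref{eq:length}). Parts (a) and (c) show that Theorem~\ref{thm:thermal} is optimal for the absolute PF.

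\section{Examples}\label{sec:examples}
We compare with the thermal estimator of Theorem~\ref{thm:thermal}. Since $\langle K\rangle$ increases with $\beta$, the left side of Eq.~(\ref{eq:var}) shows that this estimator needs at least $2\beta\langle K\rangle_{\beta=0}/\epsilon^2$ samples in any given model.

\subsection{Heisenberg ferromagnet}
For the spin-1/2 ferromagnet on any graph, $K=\sum_{\langle ij\rangle}J_{ij}(\mathbf S_i\cdot\mathbf S_j+\frac14)$ with $J_{ij}\ge0$. The ground-state energy is $E_0=-\frac12\sum J_{ij}$. Theorem~\ref{thm:main} with $\beta_*=\infty$ therefore gives the absolute PF, $\ln Z=\Psi(\beta)-\beta E_0$, from $O(N/\epsilon^2)$ samples at every temperature. The thermal estimator needs at least $\beta\sum J_{ij}/(2\epsilon^2)$. The $O(N/\epsilon^2)$ bound holds for every sign-free model with known $E_0$, such as a dimer model at its Rokhsar--Kivelson point~\cite{RK}.

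\subsection{1D Bisognano--Wichmann Ising chain}
The lattice Bisognano--Wichmann (LBW) Hamiltonian approximates the entanglement Hamiltonian of half a periodic system~\cite{Giudici,Mendes}. For the transverse-field Ising model it is an open chain of $L$ spins, simulated at $\beta=1$, with couplings proportional to $d(L-d)/L$ at distance $d$ from an end. The couplings sum to order $L^2$, so the thermal estimator needs order $L^2/\epsilon^2$ samples.

An open Ising chain maps to free fermions~\cite{LSM}. Up to an exponential factor, $Z(\beta)=\prod_k\cosh(\beta\omega_k/2)$ with real $\omega_k$, and all zeros lie on the imaginary axis. Theorem~\ref{thm:entropy} applies with $r=1$, and the entropy needs only $O(L\epsilon^{-2}\ln^2(2L/\epsilon))$ samples.

\subsection{2D Bisognano--Wichmann Heisenberg model}
This is the main benchmark of Ref.~\cite{Ding}. It has $N=L^2$ spins and $K=\sum J_{ij}(\frac14-\mathbf S_i\cdot\mathbf S_j)$, which has non-negative entries after a sublattice rotation. The couplings sum to order $L^3$, so the thermal estimator needs order $L^3/\epsilon^2$ samples. Theorem~\ref{thm:main} gives every R\'enyi entropy of fixed order $\alpha\ne1$ from $O(L^2/\epsilon^2)$ samples. The thermal entropy gains the same factor $L$, up to logarithms, if the zeros of $Z$ stay a fixed distance from $\beta=1$. We have not proved that condition for this model.

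\section{Summary and discussions}\label{sec:summary}
The growth of the annealing cost with $\beta$ comes from a single number, the zero of energy. Once that number is removed, the logarithm of the PF of any sign-free Hamiltonian can be estimated without bias from $O(N/\epsilon^2)$ samples in one parallel round, and this count is optimal. The method has two steps: reconnect world lines by annealing the cuts, and sum the reconnection ratios in the series of Eq.~(\ref{eq:series}).

Like the bounds it improves, ours counts equilibrium samples. Samples within total variation distance $\eta$ of equilibrium change the failure probability by at most $\eta$ times their mean number. We do not bound the time needed to equilibrate, and it may differ between cut and uncut rings. For $\beta_*=\infty$ the method also uses a few very long rings, whereas the thermal entropy needs none longer than $3\beta/2$. The constants in Eq.~(\ref{eq:alloc}) are worst-case values that we have not optimized, so the temperature at which the method wins in practice must be found numerically.

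The lower bounds do not cover algorithms that use the matrix elements directly or sample other ensembles, such as Re-An in a coupling constant or Wang--Landau sampling. We also do not know whether the factor $r^{-2}$ in Theorem~\ref{thm:entropy} is necessary close to a phase transition.

\appendix
\section{Variance of the annealing estimator}\label{app:est}
We prove Lemma~\ref{lem:est}. Write
\begin{equation*}
\mathcal L(x)=\ln\frac{Q(x)}{Q(0)},\qquad\mu(t)=\langle k\rangle_{x=t^2},\qquad g(t)=\frac{2\mu(t)}t .
\end{equation*}
Differentiating the series for $Q$ gives
\begin{equation}\label{eq:moments}
\frac{d}{dt}\mathcal L(t^2)=g(t),\qquad\Var_{x=t^2}(k)=\frac t2\,\mu'(t).
\end{equation}
The first identity gives $\E\hat I=\int_0^1g\,dt=\mathcal L(1)$.

The function $\mathcal L$ is non-negative and convex in $\ln x$, so $\langle k\rangle_x\le\mathcal L(ex)-\mathcal L(x)\le eBx$. Also $\mu$ is increasing, so $\mu(t)\le B$ on $[0,1]$. The geometric mean of these two bounds gives $0\le g\le2\sqrt e\,B$. Two integrations by parts, whose boundary terms vanish at $t=0$, yield
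\begin{align}
\int_0^1\frac{2\mu}{t^2}\,dt&=\mathcal L(1)+\int_0^1\frac{\mathcal L(t^2)}{t^2}\,dt\le2B,\label{eq:int1}\\
\int_0^1\frac{2\mu'}{t}\,dt&=2\mu(1)+\int_0^1\frac{2\mu}{t^2}\,dt\le4B.\label{eq:int2}
\end{align}
By the law of total variance and Eq.~(\ref{eq:moments}),
\begin{equation}
\Var\hat I=\frac1M\int_0^1\frac{2\mu'}t\,dt+\frac1{M^2}\sum_{i=1}^M\Var g(t_i).
\end{equation}
The first term lies between $2\mu(1)/M$ and $4B/M$.

For the second term, let $\delta_i$ be the difference between the supremum and the infimum of $g$ on the $i$th interval. Then $\Var g(t_i)\le\delta_i^2/4$ and $\delta_i\le2\sqrt e\,B$. Since $g'=2\mu'/t-2\mu/t^2$, Eqs.~(\ref{eq:int1}) and (\ref{eq:int2}) give $\sum_i\delta_i\le\int_0^1|g'|\,dt\le6B$. Hence $\sum_i\Var g(t_i)\le3\sqrt e\,B^2\le5B^2$. \qed

\section{Computing the thermal entropy}\label{app:entropy}
We prove Theorem~\ref{thm:entropy}. Take $\beta_*=3\beta/2$ and put $f(z)=\Psi(\beta(1+rz))$, so that $S=f(0)-f'(0)/r$.

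\emph{Analyticity.} By hypothesis $f$ extends analytically to $|z|<1$. The inequality $|Z(\beta')|\le Z(\mathrm{Re}\,\beta')$ and Eq.~(\ref{eq:range}) give $\mathrm{Re}f\le N\ln2$ there, and $f(0)\ge0$. Carath\'eodory's inequality states that an analytic function with $\mathrm{Re}f\le A$ on the unit disc has all Taylor coefficients of positive order bounded by $2[A-\mathrm{Re}f(0)]$~\cite{Titchmarsh}. The Taylor polynomial $P$ of degree $m\ge1$ therefore satisfies
\begin{equation}\label{eq:taylor}
|f(z)-P(z)|\le2^{1-m}N\ln2\qquad(|z|\le1/2).
\end{equation}

\emph{Differentiation.} The interpolation formula of M.~Riesz~\cite{Zygmund} states that every trigonometric polynomial $R$ of degree at most $m$ obeys
\begin{equation}
R'(0)=\frac1{4m}\sum_{i=1}^{2m}\frac{(-1)^{i+1}R(\theta_i)}{\sin^2(\theta_i/2)},\qquad\theta_i=\frac{(2i-1)\pi}{2m}.
\end{equation}
Define
\begin{equation}
z_i=\tfrac12\sin\theta_i,\qquad w_i=\frac{(-1)^{i+1}}{2m\sin^2(\theta_i/2)}.
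\end{equation}
The choice $R(\theta)=P(\frac12\sin\theta)$ gives $f'(0)=P'(0)=\sum_iw_iP(z_i)$. The choice $R(\theta)=\sin m\theta$ gives $\sum_i|w_i|=2m$. With Eq.~(\ref{eq:taylor}),
\begin{equation}\label{eq:bias}
\Big|f'(0)-\sum_iw_if(z_i)\Big|\le3mN2^{-m}.
\end{equation}

\emph{Estimator.} Let $m$ be the least positive integer with $6mN2^{-m}\le r\epsilon$, so that $m=O(\ln(2N/r\epsilon))$. Use independent runs of Theorem~\ref{thm:main} to estimate $f(0)$ with variance at most $\epsilon^2/4$, and each $f(z_i)$ with variance at most
\begin{equation}
\epsilon_i^2=\frac{r^2\epsilon^2}{8m|w_i|}.
\end{equation}
The theorem applies because $\beta(1+rz_i)\in[\beta/2,\beta_*]$, and because $|w_i|\ge1/(2m)$ ensures $\epsilon_i\le1$. Set
\begin{equation}
\hat S=\hat f(0)-\frac1r\sum_{i=1}^{2m}w_i\hat f(z_i).
\end{equation}
By Eq.~(\ref{eq:bias}) the bias is at most $\epsilon/2$. The variance is at most $\epsilon^2/4+r^{-2}\sum_iw_i^2\epsilon_i^2=\epsilon^2/2$, so the mean square error is below $\epsilon^2$. Since $\sum_i\epsilon_i^{-2}=16m^2/(r\epsilon)^2$, the mean number of samples is $O(Nm^2/(r\epsilon)^2)$.

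\emph{Zero-free discs.} Let $X=\beta(H-E_0)\ge0$, and let $\langle\cdot\rangle$ be the Gibbs average at $\beta$. Then $Z(\beta(1+z))$ vanishes only if $\langle e^{-zX}\rangle=0$. Write $s=|z|$. For $s<1/N$, Jensen's inequality and $\langle e^X\rangle\le2^N$ give
\begin{equation}
|\langle e^{-zX}\rangle-1|\le\langle e^{sX}\rangle-1\le2^{Ns}-1<1 .
\end{equation}
Thus $r=1/N$ is allowed.

Next let $W=X-\langle X\rangle$. For real $|u|\le1/2$, the second derivative of $\ln\langle e^{uW}\rangle$ is $C(\beta(1-u))/(1-u)^2\le4C_*$, so $\langle e^{uW}\rangle\le e^{2C_*u^2}$. For $s<0.4/\sqrt{1+C_*}$,
\begin{equation}
\begin{split}
|\langle e^{-zW}\rangle-1|&\le\langle e^{s|W|}-1-s|W|\rangle\\
&\le\langle e^{sW}+e^{-sW}-2\rangle\le2(e^{0.32}-1)<1,
\end{split}
\end{equation}
which gives the second value of $r$. \qed

\section{Proof of the lower bounds}\label{app:lower}
We prove Theorem~\ref{thm:lower} by the standard two-point method.

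\emph{Information needed.} Take a family of matrices $K$ indexed by $\Delta\in[\Delta_0,\Delta_1]$, such that the targets at the two ends differ by more than $2\epsilon$. Suppose that every sample of length $\tau$ has Fisher information at most $\mathcal I(\tau)$ about $\Delta$. Let $P_\Delta$ be the law of the algorithm's record, including its own random choices and stopped after finitely many samples. The score $\partial_\Delta\ln P_\Delta$ is a sum of one term per sample, and each term has mean zero given the past. Its second moment is therefore at most $\mathcal J=\sup_\Delta\E_\Delta\sum_i\mathcal I(\tau_i)$. The total variation distance between the two ends is at most
\begin{equation}
\big\|\sqrt{P_{\Delta_1}}-\sqrt{P_{\Delta_0}}\big\|_2\le\tfrac12(\Delta_1-\Delta_0)\sqrt{\mathcal J}.
\end{equation}
This bound does not depend on where the record was stopped, so it also holds for the output. Success with probability $3/4$ at both ends requires a distance of at least $1/2$. Hence
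\begin{equation}\label{eq:info}
\sup_\Delta\E_\Delta\sum_i\mathcal I(\tau_i)\ge(\Delta_1-\Delta_0)^{-2}.
\end{equation}

\emph{Sensitivity of the targets.} Consider one two-level system with gap $\Delta$, and let $y=\beta\Delta\in[1,2]$. With $\alpha=\beta_*/\beta\ge2$,
\begin{equation}\label{eq:slope}
\begin{split}
-\frac{d\Psi}{dy}&=\frac1{1+e^y}-\frac1{1+e^{\alpha y}}
\ge\frac{1-e^{-y}}{(1+e^y)(1+e^{-2y})}\ge\frac1{16},\\
-\frac{dS}{dy}&=\frac{ye^y}{(1+e^y)^2}\ge\frac1{16}.
\end{split}
\end{equation}
In parts (a) and (b) we have $1/\beta\le\Delta\le2/\beta\le J$.

\emph{Part (a).} Take $\beta\Delta\in[1,1+50\epsilon]$ and
\begin{equation}
K=2J-\frac\Delta2(1-\sigma_1^x)+J\sum_{i=2}^N(1+\sigma_i^x).
\end{equation}
Here $E_0=-2JN$ for every $\Delta$. By Eq.~(\ref{eq:slope}), each target, including $\ln Z$, changes by more than $2\epsilon$ across the interval.

The eigenvalues of $K$ are $\lambda$ and $\lambda-\Delta$, where $\lambda=2J(k+1)$ and $k$ counts the spins $i\ge2$ with $\sigma_i^x=1$. The expansion order at length $\tau$ can be generated in two steps. First draw $k$ from a binomial law with $N-1$ trials and success probability $p=1/(1+e^{-2\tau J})\ge1/2$. Then draw $n$ with probability proportional to $\tau^n[\lambda^n+(\lambda-\Delta)^n]/n!$. We reveal $k$ to the algorithm, which can only help it. The law of $k$ does not depend on $\Delta$, and the information given $k$ is
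\begin{equation}
\frac{\Var\phi(n)}{(\lambda-\Delta)^2},\qquad\phi(n)=\frac n{1+e^{\kappa n}},\qquad\kappa=\ln\frac\lambda{\lambda-\Delta}.
\end{equation}

For $u\ge0$, the derivative of $u/(1+e^u)$ is the difference of two non-negative terms, each at most $e^{-u/2}$. So the increment $\delta\phi(n)=\phi(n+1)-\phi(n)$ obeys $|\delta\phi(n)|\le e^{-\kappa n/2}$. Put $v=\tau\Delta$. For a Poisson variable of mean $\nu\in[\tau(\lambda-\Delta),\tau\lambda]$, and using $\lambda\ge2\Delta$,
\begin{equation}
\E(\delta\phi)^2\le\E e^{-\kappa n}=e^{-\nu\Delta/\lambda}\le e^{-v/2}.
\end{equation}
The Poisson law satisfies $\Var\phi\le\nu\E(\delta\phi)^2$~\cite{Klaassen} and $\partial_\nu\E\phi=\E\,\delta\phi$.

Given $k$, the law of $n$ is a mixture of the two Poisson laws with means $\tau(\lambda-\Delta)$ and $\tau\lambda$. In each of them the variance of $\phi$ is at most $\tau\lambda e^{-v/2}$, and the two means of $\phi$ differ by at most $ve^{-v/4}$. Therefore
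\begin{equation}
\begin{split}
\Var\phi&\le\Big(\tau\lambda+\frac{v^2}4\Big)e^{-v/2}\le\frac\lambda\Delta\,v\Big(1+\frac v8\Big)e^{-v/2}\\
&\le\frac\lambda\Delta\,ve^{-3v/8}\le\frac\lambda\Delta\min(1,v)\le\lambda\min(\beta,\tau).
\end{split}
\end{equation}
The information given $k$ is thus at most $4\min(\beta,\tau)/\lambda$. Since $\E[1/(k+1)]\le1/(Np)\le2/N$, we may take $\mathcal I(\tau)=4\min(\beta,\tau)/(JN)$. Equation~(\ref{eq:info}) now requires $\beta JN/(10^4\epsilon^2)$ samples and total length $\beta^2JN/(10^4\epsilon^2)$.

\emph{Part (b).} Take $\beta\Delta\in[1,1+50\epsilon/N]$ and
\begin{equation}
K=\sum_{i=1}^N\big(2J-\Delta|1\rangle\langle1|_i\big),
\end{equation}
with operators labeled by their site. The targets are extensive, so they again change by more than $2\epsilon$.

The weight of a configuration depends on $\Delta$ only through a factor $2J-\Delta$ for each operator that acts on a spin in state $1$. The numbers of such operators on different sites are independent. If a site spends imaginary time $\tau_1$ in state $1$, its number is Poisson with mean $\tau_1(2J-\Delta)$. Bounding the variance by the second moment, the information per site is at most
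\begin{equation}
\E\Big[\frac{\tau_1}{2J-\Delta}+\tau_1^2\Big]\le\frac{\E[v+v^2]}{\Delta^2},\qquad v=\tau_1\Delta\le\tau\Delta .
\end{equation}
A spin is constant between cuts. With at most two cuts, it has at most three histories other than staying in state $0$. For $0\le x\le1$, each has probability at most $e^{-v}$. Since $(v+v^2)e^{-v}\le\min(1,v)$, we may take $\mathcal I(\tau)=3N\beta\min(\beta,\tau)$. Equation~(\ref{eq:info}) requires $N/(7500\epsilon^2)$ samples and total length $\beta N/(7500\epsilon^2)$.

\emph{Part (c).} Let $K$ be $JN+\Delta$ times the identity, with $\Delta\in[0,3\epsilon/\beta]$. Then $\ln Z$ changes by $3\epsilon$ across the interval. In every ensemble the weight depends on $\Delta$ only through the expansion order, which is Poisson with mean $\tau(JN+\Delta)$. So $\mathcal I(\tau)=\tau/(JN)$, and Eq.~(\ref{eq:info}) requires total length $\beta^2JN/(9\epsilon^2)$. \qed

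\end{document}
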